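\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{innerthm}{Theorem}
\newenvironment{mainthm}[1]{\renewcommand\theinnerthm{#1}\innerthm}{\endinnerthm}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Vect}{Vect}
\DeclareMathOperator{\rank}{rk}
\DeclareMathOperator{\tr}{tr}
\newcommand{\HOM}{\mathscr{H}\!om}
\newcommand{\END}{\mathscr{E}\!nd}
\newcommand{\COV}{\mathscr{C}\!ov}
\newcommand{\DATA}{\mathscr{D}\!ata}
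\newcommand{\GL}{\mathrm{GL}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\Y}{\mathscr{Y}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\oj}{\mathcal{O}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\one}{\mathbf{1}}

\title{Building Data for Stacks over their Moduli Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ahlqvist classified stacky covers by building data on their coarse space. These stacks are tame and flat, have finite diagonalizable stabilizers, and push line bundles forward to line bundles. We remove all of these hypotheses. Our equivalence of $(2,1)$-categories holds in every characteristic and includes stacks with finite inertia, wild or tame, as well as good moduli spaces and reductive GIT quotients. Its main ingredient is a numerical criterion, valid over $\ZZ$, for an additive tensor category to be the category of vector bundles on such a stack. For diagonalizable stabilizers the data reduce to a twisted algebra graded by the relative Picard sheaf.
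\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A stack lies over its moduli space much as a ramified Galois cover lies over its base, and one may ask for data on the base from which it can be built. For abelian covers, such \emph{building data} are due to Pardini \cite{Par}, and Tonini \cite{Ton} described covers with a fixed non-abelian group by lax monoidal functors. Smooth tame Deligne--Mumford stacks with trivial generic stabilizer were described in terms of their coarse spaces by Geraschenko--Satriano \cite{GS}.

Ahlqvist \cite{Ahl} treats \emph{stacky covers}. These are proper coarse moduli space morphisms $\pi\colon\X\to S$ subject to four conditions:
\begin{enumerate}
\item $\X$ is tame;
\item its geometric stabilizers are finite and diagonalizable;
\item $\pi$ is flat;
\item $\pi_*$ preserves line bundles, also after base change.
\end{enumerate}
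He classifies them by the sheaf $\A=\Pic_{\X/S}$ together with a $2$-cocycle $f\colon\A\times\A\to[\mathbb A^1/\Gm]$. The stack $\X$ parametrizes $1$-cochains with boundary $f$, and is therefore a root stack in the sense of \cite{BV}.

In this paper we remove all four conditions. We call $\pi\colon\X\to S$ a \emph{fundamental cover} if, \'etale locally on $S$, it has the form $[\Spec B/\GL_n]\to\Spec B^{\GL_n}$. Under the usual finiteness assumptions, this includes all stacks with finite inertia over their coarse spaces and all good moduli space morphisms with affine diagonal (Proposition \ref{prop:examples}).

Line bundles cannot detect a perfect stabilizer group, so objects of higher rank are needed. Our \emph{building datum} is a stack $\V$ of additive tensor categories on the small \'etale site of $S$ (Definition \ref{df:data}). It is not assumed to have a fiber functor, and it carries no exact structure. The principal axiom concerns the antisymmetrizers
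\[
a_m(V)=\sum_{\sigma\in\Sigma_m}\operatorname{sgn}(\sigma)\,\sigma\in\End(V^{\otimes m}).
\]
It asks that the largest $m$ with $a_m(V)\neq0$, called the \emph{rank} of $V$, be locally constant, additive and multiplicative, and that it lift the categorical dimension of $V$. Let $S_\V$ be the stack of rank-preserving tensor functors from $\V$ to vector bundles. It takes the place of the root stack, which cannot survive literally because root stacks have diagonalizable stabilizers. We prove the following.

\begin{mainthm}{\ref{thm:build}}
Let $S$ be an algebraic space. For every building datum $\V$ on $S$, the stack $S_\V$ is algebraic and is a fundamental cover of $S$. This defines an equivalence of $(2,1)$-categories
\[
\DATA_S\simeq\COV_S
\]
between building data and fundamental covers.
\end{mainthm}

\begin{mainthm}{\ref{thm:finite}}
If $S$ is locally Noetherian, then \emph{finite} building data correspond exactly to the proper morphisms $\X\to S$ with finite diagonal which are coarse moduli spaces.
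\end{mainthm}

Tameness and flatness can also be read off from $\V$ (Proposition \ref{prop:tame}). For tame stacks the sheaf $\A$ is replaced by a sheaf of semirings whose stalks are the representation semirings of the stabilizers, and the axioms simplify (Proposition \ref{prop:stalk} and Corollary \ref{cor:tame}). For diagonalizable stabilizers, which need not be finite, we obtain data of the same shape as in \cite{Ahl}.

\begin{mainthm}{\ref{thm:abelian}}
Let $S$ be locally Noetherian. Good moduli space morphisms $\X\to S$ of finite type, with affine diagonal and diagonalizable geometric stabilizers, form a $(2,1)$-category equivalent to that of \emph{abelian building data}. These consist of an extension $\PP$ of an \'etale sheaf $\A$ by $B\Gm$ and a non-degenerate $\PP$-graded algebra of finite type.
\end{mainthm}

Ahlqvist's classification is the case where $\A$ has finite stalks and every graded piece is invertible (Remark \ref{rk:ahl}). For non-abelian stabilizers, the corresponding description by an algebra on a gerbe fails already for flat tame stacks over $\mathbb P^1$ (Example \ref{ex:nonsplit}).

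That a stack can be \emph{reconstructed} from its sheaves and right exact tensor functors is Tannaka duality \cite{Lur,Sch}, and Theorem \ref{thm:moduli} is a variant of it. The substance of Theorem \ref{thm:build} is that every abstract building datum is geometric. In characteristic zero, results of this kind are due to Deligne \cite[Th\'eor\`eme 7.1]{De1}, O'Sullivan \cite[Lemma 3.4]{OS} and Sch\"appi \cite{Sch}; over $\mathbb Q$, our Proposition \ref{prop:local} is essentially O'Sullivan's result. For rigid abelian categories over a field of characteristic $p$, Coulembier \cite{Cou} gave a criterion in terms of Frobenius twists. Our categories are only additive, and the base may have mixed characteristic.

The rank above is the alternating dimension of Coulembier--Etingof--Ostrik \cite{CEO}. We use its multiplicativity to show that the Steinberg modules of $\GL_n$ give objects of positive rank in $\V$. That these modules kill cohomology goes back to Cline--Parshall--Scott--van der Kallen \cite{CPSK}, and their use for splitting morphisms is taken from Coulembier--Entova-Aizenbud--Heidersdorf \cite{CEH}. The passage from a lax monoidal functor to an equivariant algebra follows \cite{Ton}.

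\subsection*{Organization}
Section \ref{sec:covers} introduces fundamental covers and proves a splitting result for their vector bundles. Section \ref{sec:data} defines building data. Section \ref{sec:moduli} recovers a cover from its building datum, and Section \ref{sec:build} constructs a cover from an arbitrary building datum. Sections \ref{sec:finite}, \ref{sec:tame} and \ref{sec:abelian} specialize to finite inertia, to the tame case and to diagonalizable stabilizers. Appendix \ref{sec:steinberg} contains the facts about Steinberg modules that we need.

\subsection*{Notation and conventions}
The base $S$ is an algebraic space, and $U$ denotes an object of its small \'etale site. The words \emph{locally} and \emph{stalk} refer to this site. Algebras are commutative.

We write $G=\GL_{n,\ZZ}$ with $n\geq1$, and $\VV=\ZZ^n$ for the standard representation. A $G$-module is an $\oj(G)$-comodule; it is the union of its finitely generated submodules. A \emph{lattice} is a $G$-module which is free of finite rank over $\ZZ$.

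A \emph{tensor category} is an essentially small additive symmetric monoidal category, with biadditive tensor product, in which every object has a dual. We put $\dim V=\tr(\id_V)$. A \emph{tensor functor} is additive and strong symmetric monoidal. Monoidal natural transformations between tensor functors are invertible \cite[2.7]{De1}. A \emph{tensor polynomial} in $V$ is a finite direct sum of tensor products of copies of $V$ and $V^\vee$.

A morphism $f$ is \emph{split} if $fgf=f$ for some $g$. In an idempotent complete category it then has a cokernel, the image of $1-fg$, and every additive functor preserves this cokernel.

\section{Fundamental covers}\label{sec:covers}

The name in the next definition follows \cite{AHR}.

\begin{df}
A morphism $\pi\colon\X\to S$ from an algebraic stack is a \emph{fundamental cover} if $S$ has an \'etale covering by affine schemes $U=\Spec R$ such that $\X_U\simeq[\Spec B/\GL_n]$ over $U$, where $B$ is an $R$-algebra with $\GL_n$-action and $B^{\GL_n}=R$. With all $S$-morphisms, they form a $(2,1)$-category $\COV_S$.

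If $S$ is locally Noetherian, a \emph{coarse cover} is a proper morphism $\X\to S$ with finite diagonal which is a coarse moduli space.
\end{df}

By the Keel--Mori theorem \cite{KM}, \cite[\S6]{Ryd}, every stack of finite type over a Noetherian scheme with finite inertia is a coarse cover of an algebraic space.

\begin{prop}\label{prop:examples}
The following are fundamental covers:
\begin{enumerate}
\item coarse covers;
\item good moduli space morphisms of finite presentation with affine diagonal;
\item GIT quotients $[Y^{ss}/H]\to Y^{ss}/\!\!/H$, for $H$ reductive over a field.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By the construction of the coarse space \cite[\S6]{Ryd}, we may assume that $S$ is affine and that there is a finite locally free surjection $z\colon Z\to\X$ of constant degree with $Z$ an affine scheme. Stabilizers act freely on the fibers of $z$, hence faithfully on the fibers of $z_*\oj_Z$. The frame bundle $Y$ of $z_*\oj_Z$ is thus an algebraic space. It is the quotient of the affine scheme $Y\times_\X Z$ by a finite locally free equivalence relation, so it is affine.

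(2) This is \cite[Theorem 6.1]{AHR}.

(3) Embed $H$ in $\GL_n$. The quotient $\GL_n/H$ is affine, so $Y'\times^H\GL_n$ is affine for every affine $H$-scheme $Y'$.
\end{proof}

\subsection*{Splitting morphisms of vector bundles}
A \emph{test pair at a prime $p$} is a pair $(N,P)$, where $N$ is a positive integer prime to $p$ and $P$ is a non-zero direct summand of some $G$-module $\VV^{\otimes m}[1/N]$. Test pairs at $p$ are closed under tensor products. If we choose one for every $p$, then the open subspaces $S[1/N]$ cover $S$.

\begin{prop}\label{prop:split}
Let $\X=[\Spec B/G]$ and let $p$ be a prime.
\begin{enumerate}
\item Let $e\colon M'\to M$ be a surjection of quasi-coherent sheaves on $\X$, and let $g\colon W\to M$ be a morphism from a vector bundle. Then $g\otimes P$ lifts along $e\otimes P$ for some test pair $(N,P)$ at $p$.
\item Let $f$ be a morphism of vector bundles whose cokernel is a vector bundle. Then $f\otimes P$ is split for some test pair $(N,P)$ at $p$.
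\end{enumerate}
\end{prop}

\begin{proof}
(1) Localize at $p$ and consider the exact sequence of $G$-modules
\[
0\to C\to\Hom_B(W,M')\to\Hom_B(W,M)\to0.
\]
The obstruction to lifting the invariant $g$ lies in $H^1(G,C)$. It comes from $H^1(G,C_0)$ for a finitely generated submodule $C_0\subseteq C$. Tensor the sequence with $\End(\St_r)$, where $\St_r$ is the Steinberg module of Appendix \ref{sec:steinberg}. The obstruction to lifting $g\otimes\id$ then comes from $H^1(G,C_0\otimes\End(\St_r))$, which vanishes for large $r$ by Lemma \ref{lem:vanish}. By Lemma \ref{lem:summand}, $\St_r$ is the image of an idempotent on a tensor power of $\VV_{(p)}$. Both this idempotent and the lift are defined after inverting a single integer $N$ prime to $p$.

(2) The image of $f$ is also a vector bundle. Apply (1), with $g$ the identity, to the surjections onto the image and onto the cokernel, and take the tensor product of the two test pairs.
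\end{proof}

\subsection*{Modules as functors}
Let $\K$ be the full subcategory of $G$-modules consisting of the tensor polynomials in $\VV$. For a $G$-module $M$, let $h_M$ be the functor $\Hom_G(-,M)$ on $\K$.

\begin{lem}\label{lem:generate}
Every finitely generated $G$-module $M$ is a quotient of an object of $\K$.
\end{lem}

\begin{proof}
Since $M$ is a quotient of a lattice \cite[\S2.2]{Ser}, we may assume that it is a lattice. The coaction embeds $M$ in a finite sum of copies of $\oj(G)$, hence in a finite sum $Q$ of copies of $\det^{-a}\ZZ[x_{ij}]_{\leq d}$. The counit splits this embedding over $\ZZ$, so $Q/M$ is a lattice. Moreover $Q$ is a quotient of some $K\in\K$, because $\det^{-1}$ is a quotient of $(\VV^\vee)^{\otimes n}$.

Apply Proposition \ref{prop:split}(2), with $B=\ZZ$, to $M\to Q$ and $K\to Q$. For every $p$ we get a test pair such that $M\otimes P$ is a summand of $K\otimes P$. Then $M[1/N]$ is a quotient of $K\otimes P\otimes P^\vee$. Clearing denominators gives a morphism from an object of $\K$ to $M$ whose cokernel is finite of order prime to $p$. Finitely many of these morphisms are jointly surjective.
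\end{proof}

\begin{lem}\label{lem:represent}
The functor $M\mapsto h_M$ is fully faithful, and $M$ is the colimit of the objects of $\K$ mapping to it. An additive functor $\Omega\colon\K^{\mathrm{op}}\to\mathrm{Ab}$ is isomorphic to some $h_M$ provided that
\[
0\to\Omega(K)\to\Omega(K')\to\Omega(K'')
\]
is exact for every sequence $K''\to K'\to K\to0$ in $\K$ which is exact as a sequence of $G$-modules.
\end{lem}

\begin{proof}
By Lemma \ref{lem:generate}, $\K$ generates the Grothendieck category of $G$-modules. The Gabriel--Popescu theorem \cite[Theorem 2.1]{Kuh} says that $h$ is then fully faithful and has an exact left adjoint $L$. This gives the first assertion.

The kernel and cokernel of the unit $u\colon\Omega\to h_{L\Omega}$ are killed by $L$. Suppose that $L\Omega'=0$ and $x\in\Omega'(K)$. By exactness, $L$ sends the kernel of $x\colon h_K\to\Omega'$ to $K$. So the morphisms to $K$ which kill $x$ are jointly surjective, and a single surjection $K'\to K$ kills $x$.

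The hypothesis on $\Omega$ and Lemma \ref{lem:generate} now show that $u$ is injective. Given $y\in h_{L\Omega}(K)$, choose a surjection $e\colon K'\to K$ with $ye=u(x)$, and a morphism $f\colon K''\to K'$ with image $\ker e$. Then $xf=0$ by injectivity. Hence $x=x_0e$ for some $x_0$, and $y=u(x_0)$.
\end{proof}

\section{Tensor stacks and building data}\label{sec:data}

A \emph{tensor stack} on $S$ is a stack of $\oj_S$-linear tensor categories on the small \'etale site. Tensor functors between tensor stacks are assumed $\oj_S$-linear.

\begin{df}\label{df:data}
A \emph{building datum} on $S$ is a tensor stack $\V$ with the following properties.
\begin{enumerate}
\item[(B1)] The sheaves $\HOM(V,W)$ are quasi-coherent, and $\oj_S\to\END(\one)$ is an isomorphism.
\item[(B2)] Every $V\in\V(U)$ has a locally constant \emph{rank} $\rank V\colon U\to\NN$ such that, where $\rank V=m$,
\[
\dim V=m,\qquad a_{m+1}(V)=0,\qquad a_m(V)\neq0\text{ in every stalk}.
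\]
Moreover $\rank(V\oplus W)=\rank V+\rank W$ and $\rank(V\otimes W)=\rank V\cdot\rank W$. We call $V$ \emph{positive} if its rank is nowhere zero.
\item[(B3)] Let $f$ be a morphism and $P$ a positive object of $\V(U)$. If $f\otimes P$ is invertible, then so is $f$. If $f\otimes P$ is split, then $f$ has a cokernel.
\item[(B4)] Locally there is a \emph{generator} $V$: for every object $W$, over any \'etale open, there is locally a positive $P$ such that $W\otimes P$ is a direct summand of a tensor polynomial in $V$.
\end{enumerate}
A $1$-morphism from $\V$ to $\V'$ is a rank-preserving tensor functor $\V'\to\V$. With monoidal natural isomorphisms as $2$-morphisms, we obtain a $(2,1)$-category $\DATA_S$.
\end{df}

\begin{rk}\label{rk:rank}
Since $a_m(V)=0$ implies $a_{m+1}(V)=0$, the rank is determined by $\V$. Transposing gives $\rank V^\vee=\rank V$. For vector bundles we recover the usual rank. Taking $P=\one$ in (B3) shows that $\V$ is idempotent complete.

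A tensor functor sends antisymmetrizers to antisymmetrizers, so it cannot increase ranks. By additivity, \emph{a tensor functor which preserves the rank of an object preserves the ranks of all its direct summands.}
\end{rk}

\begin{ex}
Let $S=\Spec k$ with $k$ algebraically closed of characteristic $p>2$. In the category of super vector spaces, the odd line $L$ has $a_m(L)=m!$ and $\dim L=-1$. Thus it has rank $p-1$, whereas $L\otimes L$ has rank $1$. Multiplicativity is the only axiom that fails.
\end{ex}

\subsection*{The universal object of rank $n$}
We use the fundamental theorems of invariant theory in the following form \cite[Theorems 4.1 and 4.2]{DP}: the homomorphism
\begin{equation}\label{eq:DP}
\ZZ[\Sigma_m]/I_n\longrightarrow\End_G(\VV^{\otimes m})
\end{equation}
is bijective, where $I_n$ is the two-sided ideal generated by $a_{n+1}$, and $I_n=0$ if $m\leq n$. The statement over $\ZZ$ follows from the one over algebraically closed fields. Indeed, the map to $\End_\ZZ(\VV^{\otimes m})$ is injective modulo every prime, hence injective with saturated image, and the image is the correct one rationally.

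\begin{lem}\label{lem:universal}
Let $V$ be an object of a tensor category $\mathcal C$ with $\dim V=n$ and $a_{n+1}(V)=0$. There is a tensor functor $F\colon\K\to\mathcal C$ with $F\VV=V$, unique up to a unique isomorphism which is the identity on $V$.
\end{lem}

\begin{proof}
Let $\mathcal D$ be the free tensor category on an object $D$ of dimension $n$ \cite[\S10]{De2}. Its objects are the tensor polynomials in $D$. The group $\Hom(D^{\otimes m},D^{\otimes m'})$ is $\ZZ[\Sigma_m]$ for $m=m'$ and zero otherwise, and the other morphism groups are obtained from these by duality and additivity. By \eqref{eq:DP} and the action of the center of $G$, the functor $\mathcal D\to\K$ is full, and its kernel is the tensor ideal generated by $a_{n+1}(D)$. The functor $\mathcal D\to\mathcal C$ kills this ideal.
\end{proof}

\begin{lem}\label{lem:positive}
Let $\V$ be a building datum, let $V\in\V(S)$ have rank $n$, and let $F$ be as in Lemma \ref{lem:universal}. For every test pair $(N,P)$, the object $FP\in\V(S[1/N])$ is defined and positive.
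\end{lem}

\begin{proof}
Since $\V$ is idempotent complete, $F$ extends over $S[1/N]$ to direct summands of the modules $K[1/N]$. By (B2), it preserves the rank of every $K\in\K$. By Remark \ref{rk:rank} it preserves the rank of $P$.
\end{proof}

\section{Covers as stacks of tensor functors}\label{sec:moduli}

For an algebraic stack $T$ over $S$, let $\V_T$ be the tensor stack $U\mapsto\Vect(T\times_SU)$.

\begin{prop}\label{prop:isdatum}
If $\pi\colon\X\to S$ is a fundamental cover, then $\V_\X$ is a building datum.
\end{prop}

\begin{proof}
The morphism $\pi$ is quasi-compact and quasi-separated, and $\pi_*\oj_\X=\oj_S$. This gives (B1). It also shows that idempotents on $\X_U$ come from $U$, and that $\X_U$ is non-empty when $U$ is. So the rank of a vector bundle is a function on $U$ and satisfies (B2).

Tensoring with a vector bundle of positive rank detects isomorphisms, and it detects vector bundles among quasi-coherent sheaves. This gives (B3).

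For (B4), let $\X_U=[\Spec B/G]$ and $V=\VV\otimes B$. By Lemma \ref{lem:generate}, a vector bundle $W$ is a quotient of $K\otimes B$ for some $K\in\K$. By Proposition \ref{prop:split}, $W\otimes P$ is a summand of $K\otimes P\otimes B$ for a test pair at any given prime. The same argument applies over every affine scheme \'etale over $U$.
\end{proof}

\begin{df}
For a building datum $\V$, let $S_\V$ be the fibered category whose fiber over an $S$-scheme $T$ is the groupoid of rank-preserving tensor functors $\V\to\V_T$.
\end{df}

By descent of vector bundles, $S_\V$ is a stack, and its $T$-points have the same description when $T$ is an algebraic stack. Its formation commutes with \'etale base change $U\to S$, by the adjunction between restriction and pushforward of stacks.

\begin{thm}\label{thm:moduli}
For a fundamental cover $\X\to S$, the morphism $\X\to S_{\V_\X}$ given by $x\mapsto x^*$ is an isomorphism.
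\end{thm}

\begin{proof}
We may assume that $S=\Spec R$ and $\X=[\Spec B/G]$. We construct an inverse on affine schemes $T$. Let $\omega\colon\V_\X\to\V_T$ preserve ranks, and let $Z\to T$ be the frame bundle of $\omega(\VV\otimes B)$. By the uniqueness in Lemma \ref{lem:universal}, $\omega(K\otimes B)$ is the vector bundle associated to $Z$ and $K$, naturally and monoidally in $K\in\K$.

Let $U$ be affine and let $W$ be a vector bundle on $\X_U$, viewed as an equivariant module. Then $\omega$ gives maps
\begin{align*}
\Hom_G(K,W)&=\Hom(K\otimes\oj_{\X_U},W)\\
&\to\Hom\bigl(\omega(K\otimes\oj_{\X_U}),\omega W\bigr)=\Hom_G\bigl(K,\Gamma(Z_U,\omega W)\bigr).
\end{align*}
By Lemma \ref{lem:represent} they come from a unique map of $G$-modules $\theta_W\colon W\to\Gamma(Z_U,\omega W)$. The maps $\theta_W$ are natural in $W$ and $U$ and compatible with tensor products, since this can be tested on objects of $\K$.

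In particular $\theta_{\oj}\colon B\to\Gamma(Z,\oj_Z)$ is an equivariant homomorphism of $R$-algebras, so it defines a point $x_\omega\in\X(T)$. The maps $W\otimes_B\Gamma(Z,\oj_Z)\to\Gamma(Z_U,\omega W)$ descend to a monoidal natural transformation $x_\omega^*\to\omega$, which is necessarily invertible. If $\omega=x^*$, then $Z$ and $\theta_\oj$ are the torsor and the equivariant map which define $x$. All these constructions are functorial, so $\omega\mapsto x_\omega$ is the required inverse.
\end{proof}

\begin{rk}
Preservation of ranks cannot be omitted. For $k$ algebraically closed of characteristic $2$, the Tate cohomology functor $M\mapsto\widehat H^0(\ZZ/2,M)$ is a tensor functor on $\Vect(B_k(\ZZ/2))$ which kills the regular representation.
\end{rk}

\section{The cover associated to a building datum}\label{sec:build}

\begin{prop}\label{prop:local}
Let $\V$ be a building datum on $S=\Spec R$ with a generator $V\in\V(S)$ of constant rank $n\geq1$. There are an $R$-algebra $B$ with $G$-action and $B^G=R$, and an equivalence of tensor stacks
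\[
\Phi\colon\V\to\V_\X,\qquad\X=[\Spec B/G],
\]
such that $\Phi(V)\cong\VV\otimes B$.
\end{prop}

\begin{proof}
Let $F\colon\K\to\V(S)$ be the functor of Lemma \ref{lem:universal}. All $U$ below are affine.

\emph{Step 1: $F$ is right exact.} Let $K''\xrightarrow{f}K'\to K\to0$ be an exact sequence of $G$-modules in $\K$. For any prime, Proposition \ref{prop:split}(2) gives a test pair $(N,P)$ such that $f\otimes P$ is split. Let $U$ lie over $S[1/N]$. In $\V(U)$, the morphism $Ff\otimes FP$ is split with cokernel $FK\otimes FP$, and $FP$ is positive by Lemma \ref{lem:positive}. By (B3), $Ff$ has a cokernel $Q$. The functor $-\otimes FP$ has a right adjoint, so it preserves cokernels. Thus $Q\to FK$ becomes invertible after tensoring with $FP$, and it is invertible by (B3). As the $S[1/N]$ cover $S$, the sequence of sheaves
\[
0\to\HOM(FK,W)\to\HOM(FK',W)\to\HOM(FK'',W)
\]
is exact for every object $W$ over any $U$.

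\emph{Step 2: construction of $B$ and $\Phi$.} By Step 1 and Lemma \ref{lem:represent}, every $W\in\V(U)$ determines a $G$-module $\Phi(W)$ with
\begin{equation}\label{eq:Phi}
\Hom_G(K,\Phi(W))=\Hom_{\V(U)}(FK,W),\qquad K\in\K.
\end{equation}
By functoriality it is an $\oj(U)$-module. For $U'\to U$, the map $\Phi(W)\otimes_{\oj(U)}\oj(U')\to\Phi(W|_{U'})$ induces a bijection on each $\Hom_G(K,-)$, by (B1) and flatness. So it is an isomorphism.

The tensor product in $\V$ gives natural pairings
\[
h_{\Phi(W)}(K)\times h_{\Phi(W')}(K')\to h_{\Phi(W\otimes W')}(K\otimes K').
\]
Passing to the colimits of Lemma \ref{lem:represent}, we get maps $\Phi(W)\otimes_\ZZ\Phi(W')\to\Phi(W\otimes W')$. They are associative, commutative and unital, because the pairings are. Hence $B=\Phi(\one_S)$ is an algebra with $G$-action, and $B^G=\End(\one_S)=R$. Each $\Phi(W)$ is an equivariant $B\otimes_R\oj(U)$-module, that is, a quasi-coherent sheaf on $\X_U$. We obtain natural maps
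\[
\mu_{W,W'}\colon\Phi(W)\otimes_{\oj_{\X_U}}\Phi(W')\to\Phi(W\otimes W').
\]

\emph{Step 3: summands of tensor polynomials.} The identity of $FK$ corresponds under \eqref{eq:Phi} to a map $K\to\Phi(FK)$, which induces $K\otimes\Phi(W)\to\Phi(FK\otimes W)$. On applying $\Hom_G(K',-)$, the latter becomes the duality bijection
\[
\Hom(FK^\vee\otimes FK',W)\cong\Hom(FK',FK\otimes W).
\]
It is therefore an isomorphism. Taking $W=\one$ gives $\Phi(FK)\cong K\otimes B$, naturally in $K$, and it follows that $\mu_{FK,W}$ is invertible.

Let $\V_0\subseteq\V$ consist of the objects which are locally summands of some $FK$. For $E\in\V_0$ we conclude that $\Phi(E)$ is a vector bundle and that $\mu_{E,W}$ is invertible for all $W$. So $\Phi$ is a tensor functor on $\V_0$. It preserves ranks there by Remark \ref{rk:rank}.

\emph{Step 4: $\Phi$ is a fully faithful tensor functor to $\V_\X$.} Given $W$, apply (B4) to $W\oplus\one$. Locally we get a positive $E$ such that both $E$ and $E\otimes W$ lie in $\V_0$. Then $\Phi(E)$ is a vector bundle of positive rank, and $\Phi(E)\otimes\Phi(W)\cong\Phi(E\otimes W)$ is a vector bundle. Hence $\Phi(W)$ is a vector bundle. In the identity
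\[
\mu_{E,W\otimes W'}\circ(\id\otimes\mu_{W,W'})=\mu_{E\otimes W,W'}\circ(\mu_{E,W}\otimes\id),
\]
three of the four maps are invertible by Step 3. So $\mu_{W,W'}$ is invertible and $\Phi$ is a tensor functor. By \eqref{eq:Phi} with $K=\ZZ$, it is bijective on morphisms with source $\one$. By duality it is fully faithful.

\emph{Step 5: $\Phi$ is essentially surjective.} As $\V$ is a stack and $\Phi$ is fully faithful, this is a local question. Let $M$ be a vector bundle on $\X_U$. By Lemma \ref{lem:generate} it is a quotient of some $\Phi(FK)$, and so is the kernel, which is again a vector bundle. Thus $M$ is the cokernel of $\Phi(f)$ for some $f\colon FK'\to FK$ in $\V(U)$.

After shrinking $U$, Proposition \ref{prop:split}(2) gives a test pair such that $\Phi(f)\otimes P\cong\Phi(f\otimes FP)$ is split. By full faithfulness, $f\otimes FP$ is split. By Lemma \ref{lem:positive} and (B3), $f$ has a cokernel $W$. Now $W\otimes FP$ is the cokernel of a split morphism, so $\Phi$ preserves it. The natural map $M\to\Phi(W)$ therefore becomes invertible after tensoring with $P$, and so it is invertible.
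\end{proof}

\begin{thm}\label{thm:build}
For every building datum $\V$ on $S$, the stack $S_\V$ is a fundamental cover. The functors $\V\mapsto S_\V$ and $\X\mapsto\V_\X$ are quasi-inverse equivalences between $\DATA_S$ and $\COV_S$.
\end{thm}

\begin{proof}
By Proposition \ref{prop:isdatum} we have a functor $\COV_S\to\DATA_S$. It is fully faithful, since Theorem \ref{thm:moduli} gives
\[
\mathrm{Map}_S(\Y,\X)\simeq S_{\V_\X}(\Y)=\mathrm{Map}_{\DATA_S}(\V_\Y,\V_\X).
\]
Let $\V$ be a building datum. Locally it has a generator, which we may take to be of constant positive rank by adding $\one$ and shrinking. By Proposition \ref{prop:local}, $\V$ is locally equivalent to $\V_\X$ for a fundamental cover $\X$. By Theorem \ref{thm:moduli}, it is then locally true that $S_\V$ is an algebraic stack and a fundamental cover, and that the tautological functor $\V\to\V_{S_\V}$ is an equivalence. These assertions are local on $S$, so they hold globally.
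\end{proof}

\section{Stacks with finite inertia}\label{sec:finite}

In this section $S$ is locally Noetherian.

\begin{df}
A building datum is \emph{finite} if the sheaves $\HOM(V,W)$ are coherent and there is locally an \emph{absorbing} object. By this we mean a positive $E$ such that, for every $W$ over any \'etale open, $W\otimes E$ is locally a summand of a finite sum of copies of $E$.
\end{df}

An absorbing object is a generator, so (B4) is redundant for finite data.

\begin{thm}\label{thm:finite}
The equivalence of Theorem \ref{thm:build} restricts to an equivalence between finite building data and coarse covers.
\end{thm}

\begin{proof}
Let $\X\to S$ be a coarse cover. Properness gives coherence. Let $z\colon Z\to\X$ be as in the proof of Proposition \ref{prop:examples}. We have $W\otimes z_*\oj_Z\cong z_*z^*W$, and over an affine $U$ the bundle $z^*W$ is a summand of a free one. So $z_*\oj_Z$ is absorbing.

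Conversely, let $\V$ be finite. Working locally and using Proposition \ref{prop:local}, we may assume that $S=\Spec R$ and $\X=[\Spec B/G]$, and that $E=\VV\otimes B$ is absorbing. We may also assume that $\VV\otimes E$ and $\VV^\vee\otimes E$ are summands of some $E^{\oplus m}$.

We first show that $B$ is finitely generated. Morphisms between the bundles $K\otimes B$ are matrices over $B$. Let $B_0\subseteq B$ be the $R$-subalgebra generated by the entries of the two inclusions above, of their retractions, and of finitely many generators of the $R$-module $\End(E)$. By induction, for each $K\in\K$ the bundle $K\otimes E$ is a summand of some $E^{\oplus m'}$, with inclusion and retraction defined over $B_0$. Hence every morphism $K\otimes E\to E$ has entries in $B_0$. Applying this to $x\otimes\id_E$, for a map of $G$-modules $x\colon K\to B$, shows that $x$ takes values in $B_0$. By Lemma \ref{lem:generate}, $B=B_0$.

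Next we show that the diagonal is finite. Let $x,y\in\X(T)$, with $T$ an affine $S$-scheme. Then $I=\Isom(x,y)$ is a closed subscheme of $\Isom(x^*E,y^*E)$. For a vector bundle $W$, the universal isomorphism gives a map of matrix coefficients
\[
c_W\colon x^*W\otimes y^*W^\vee\to\oj(I).
\]
The ring $\oj(G)$ is spanned by the matrix coefficients of the objects of $\K$, and each $K$ is a quotient of $K\otimes\VV^\vee\otimes\VV$. So $\oj(I)$ is the sum of the images of the maps $c_{K\otimes E}$. Each of these images lies in that of $c_E$, since $K\otimes E$ is a summand of some $E^{\oplus m'}$. Thus $I$ is finite over $T$.

By the Keel--Mori theorem, $\X$ has a coarse moduli space, over which it is proper. This space is $S$. Indeed, $\X\to S$ is an adequate moduli space, and these are also initial among morphisms to algebraic spaces \cite[\S2.2 and Theorem 3.12]{AHR}.
\end{proof}

\section{Tame building data}\label{sec:tame}

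\begin{df}
A tensor stack satisfying (B1) and (B2) is \emph{tame} if $\tr\colon\END(P)\to\oj_U$ is surjective for every positive $P\in\V(U)$.
\end{df}

\begin{lem}\label{lem:auto}
An idempotent complete tame tensor stack satisfies \textup{(B3)}.
\end{lem}

\begin{proof}
Locally $P$ has an endomorphism of trace $1$, so $\one$ is a retract of $P\otimes P^\vee$ and $f$ is a retract of $f\otimes P\otimes P^\vee$. Retracts of invertible morphisms are invertible, and retracts of split morphisms are split. Cokernels of split morphisms commute with restriction, so the local cokernels glue.
\end{proof}

\begin{prop}\label{prop:tame}
A fundamental cover $\pi\colon\X\to S$ is a good moduli space, that is, $\pi_*$ is exact on quasi-coherent sheaves, if and only if $\V_\X$ is tame. In that case, $\pi$ is flat if and only if all the sheaves $\HOM(V,W)$ of $\V_\X$ are flat.
\end{prop}

\begin{proof}
We may assume that $S$ is affine and $\X=[\Spec B/G]$. For a bundle $P$ of positive rank, the trace $P^\vee\otimes P\to\oj_\X$ is surjective. So exactness of $\pi_*$ implies tameness.

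Conversely, let $M'\to M$ be surjective and let $g$ be a section of $M$. By Proposition \ref{prop:split}(1), there is locally a positive bundle $P$ such that $g\otimes P$ lifts to $g'\colon P\to M'\otimes P$. If $\phi\in\End(P)$ has trace $1$, then the partial trace of $g'\phi$ lifts $g$.

If $\pi_*$ is exact, a free presentation of a quasi-coherent sheaf $Q$ on $S$ shows that $\pi_*W\otimes Q\cong\pi_*(W\otimes\pi^*Q)$ for every vector bundle $W$. The functors $\pi_*(W\otimes-)$ are exact, and they are jointly faithful by Lemma \ref{lem:generate}. Hence $\pi^*$ is exact if and only if every $\pi_*W$ is flat.
\end{proof}

\subsection*{The sheaf of representations}
For the rest of the paper, except in the appendix, $S$ is locally Noetherian. For a tensor stack $\V$, let $\R$ be the sheaf associated to the presheaf of isomorphism classes. It is a sheaf of semirings. If $\V=\V_\X$, its sections of rank one form the relative Picard sheaf $R^1\pi_*\Gm$.

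\begin{prop}\label{prop:stalk}
Let $\pi\colon\X\to S$ be a fundamental cover of finite type which is a good moduli space. Let $\bar s$ be a geometric point of $S$, and let $H$ be the stabilizer of the unique closed point $x$ of the geometric fiber. Then $W\mapsto W_x$ identifies $\R_{\bar s}$ with the semiring of isomorphism classes of finite-dimensional representations of $H$.
\end{prop}

\begin{proof}
We use the following facts from \cite{Alp}: $\pi$ is universally closed, $\pi_*$ preserves coherence and commutes with base change, and $H$ is linearly reductive. We may assume that $S=\Spec R$ is strictly local with residue field $k$, and take the fiber over an algebraic closure $\bar k$. Every non-empty closed substack of $\X$ contains the image of $x$. For vector bundles $W$ and $W'$, exactness gives a surjection
\[
\Hom(W,W')\otimes_R\bar k\to\Hom_H(W_x,W'_x).
\]
Since $k$ is infinite, the image of $\Hom(W,W')$ is Zariski dense in the target. So if $W_x\cong W'_x$, then some morphism $W\to W'$ is invertible at $x$, and hence everywhere. This proves injectivity.

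By Lemma \ref{lem:generate} and semisimplicity, every irreducible representation of $H$ is a summand of some $W_x$. It remains to see that $W_x$ is irreducible when $W$ is indecomposable. In that case $\End(W)$ is finite over the henselian ring $R$ and has no non-trivial idempotents, so it is local. Its residue division algebra is a purely inseparable field extension of the separably closed field $k$. Therefore $\End(W)\otimes_R\bar k$ is local, and so is its quotient $\End_H(W_x)$.
\end{proof}

For tame stacks, the non-vanishing condition in (B2) is automatic, and only the equations remain.

\begin{cor}\label{cor:tame}
Let $\V$ be an idempotent complete tensor stack with coherent morphism sheaves and $\END(\one)=\oj_S$. It is the building datum of a tame coarse cover if and only if
\begin{enumerate}
\item locally there is an object $E$ such that every object is locally a summand of a finite sum of copies of $E$;
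\item every indecomposable object of a stalk of $\V$ has invertible dimension;
\item there is a homomorphism of sheaves of semirings $\rho\colon\R\to\NN$ such that $\dim V=\rho(V)$ and $a_{\rho(V)+1}(V)=0$ for all $V$.
\end{enumerate}
\end{cor}

\begin{proof}
Let $\V$ come from a tame coarse cover. An absorbing $E$ satisfies (1), since $W$ is locally a summand of $W\otimes E^\vee\otimes E$. If $W$ is indecomposable in a stalk, then $W_x$ is irreducible, so an endomorphism of trace $1$ acts on $W_x$ by a scalar. This gives (2). For (3), take $\rho=\rank$.

Conversely, assume (1)--(3) and work in a stalk, where the Krull--Schmidt theorem holds. Let $r(W)\leq\rho(W)$ be the largest $m$ with $a_m(W)\neq0$. Write $W=W_1\oplus\dots\oplus W_l$ with the $W_i$ indecomposable. The diagonal component of $a_l(W)$ on $W_1\otimes\dots\otimes W_l$ is the identity, and this object is non-zero by (2). Each $W_i$ is a summand of $E$, so
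\[
r(W)\geq l\geq\rho(W)/\rho(E).
\]
By \eqref{eq:DP}, every relation between permutations which holds on a tensor power of $\ZZ^{r(W)}$ holds on the same power of $W$. Hence $r(W^{\otimes m})\leq r(W)^m$. We conclude that $\rho(W)^m\leq\rho(E)\,r(W)^m$ for all $m$, and so $r=\rho$. This proves (B2).

Tameness follows from (2), and (B3) follows from Lemma \ref{lem:auto}. The object $E$ is absorbing. Now apply Theorem \ref{thm:finite} and Proposition \ref{prop:tame}.
\end{proof}

\section{Diagonalizable stabilizers}\label{sec:abelian}

The algebra in the next definition is a relative and twisted form of a Cox ring; compare \cite{HMT}.

\begin{df}
An \emph{abelian building datum} is a pair $(\PP,\B)$, where
\begin{enumerate}
\item $\PP$ is a strictly commutative Picard stack on $S_{\text{\'et}}$, given as an extension $0\to B\Gm\to\PP\to\A\to0$ of a sheaf $\A$ of abelian groups;
\item $\B$ is a lax symmetric monoidal morphism from $\PP$ to the stack of quasi-coherent sheaves, such that $\oj_S\to\B(\one)$ is an isomorphism and $\Gm=\mathrm{Aut}(L)$ acts on each $\B(L)$ by scalar multiplication.
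\end{enumerate}
We require it to be \emph{non-degenerate}: if $\B(L)\otimes\B(L^{-1})\to\oj_S$ is surjective at $\bar s$, then $L$ has class $0$ in $\A_{\bar s}$. We also require it to be \emph{of finite type}: locally there are $L_1,\dots,L_r$ which generate $\A$ and for which the algebra $\bigoplus_{a\in\ZZ^r}\B(L^a)$ is finitely generated, where $L^a=\bigotimes_i L_i^{a_i}$.

A $1$-morphism $(\PP,\B)\to(\PP',\B')$ consists of a morphism of Picard stacks $\varphi\colon\PP'\to\PP$ which is the identity on $\Gm$, and a monoidal natural transformation $\B'\to\B\circ\varphi$. A $2$-morphism is a monoidal isomorphism between the morphisms $\varphi$ which is compatible with these transformations.
\end{df}

\begin{thm}\label{thm:abelian}
The assignment $\X\mapsto(\pi_*B\Gm,\pi_*)$ is an equivalence from the $(2,1)$-category of good moduli space morphisms $\pi\colon\X\to S$ of finite type, with affine diagonal and diagonalizable geometric stabilizers, to that of abelian building data. The morphism $\pi$ is flat if and only if every $\B(L)$ is flat. It is a coarse cover if and only if $\A$ has finite stalks.
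\end{thm}

\begin{proof}
Let $(\PP,\B)$ be an abelian building datum. Enlarge the morphisms of $\PP$ by putting $\HOM(L,M)=\B(L^{-1}\otimes M)$, with composition and tensor product given by the multiplication of $\B$. Adjoin finite direct sums and images of idempotents, and stackify. We get a tensor stack $\V$. In a stalk each $L$ has a local endomorphism ring, so by Krull--Schmidt every object is locally a sum $W=L_1\oplus\dots\oplus L_m$. In particular (B1) holds.

The symmetry of $L\otimes L$ is the identity. This gives $\dim L=1$ and $\dim W=m$. It also shows that on each summand $L_{i_0}\otimes\dots\otimes L_{i_m}$ of $W^{\otimes(m+1)}$ some transposition $\tau$ is the identity. Since $a_{m+1}$ is a left multiple of $1-\tau$, we get $a_{m+1}(W)=0$. The diagonal component of $a_m(W)$ on $L_1\otimes\dots\otimes L_m$ is the identity. So (B2) holds with $\rank W=m$.

The projection onto $L_1$ has trace $1$, so $\V$ is tame, and (B3) holds by Lemma \ref{lem:auto}. If $L_1,\dots,L_r$ generate $\A$, their sum is a generator of $\V$. By Theorem \ref{thm:build} and Proposition \ref{prop:tame}, $\V=\V_\X$ for a good moduli space morphism $\pi\colon\X\to S$.

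The morphism $\PP\to\pi_*B\Gm$ is locally essentially surjective and bijective on automorphisms. By non-degeneracy it is injective on local isomorphism classes. Hence it is an equivalence, and it identifies $\B$ with $\pi_*$. Locally, the generator $L_1\oplus\dots\oplus L_r$ gives an affine morphism $\X\to B\GL_r$, by Proposition \ref{prop:local}. It factors through the affine morphism $B\Gm^r\to B\GL_r$, so $\X\to B\Gm^r$ is affine. That is,
\begin{equation}\label{eq:cox}
\X\simeq\Bigl[\Spec\bigoplus_{a\in\ZZ^r}\B(L^a)\Big/\Gm^r\Bigr].
\end{equation}
Thus $\X$ is of finite type, with affine diagonal and diagonalizable stabilizers.

Conversely, let $\X$ be as in the statement. By Propositions \ref{prop:examples} and \ref{prop:stalk}, every vector bundle on $\X$ is locally a sum of line bundles, and the stalks of $\A$ are the character groups of the stabilizers $H$. So $\V_\X$ is obtained from $(\pi_*B\Gm,\pi_*)$ by the construction above. This pair is non-degenerate, because sections of $L$ and $L^{-1}$ whose product is a unit trivialize $L$. Decomposing a local generator into line bundles $L_i$ gives a presentation \eqref{eq:cox}. Its algebra is finitely generated, and the $L_i$ generate $\A$ because each $H$ embeds in $\Gm^r$. So the pair is of finite type.

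A rank-preserving tensor functor between two such tensor stacks restricts to the objects of rank one and the morphisms between them. This restriction is precisely a $1$-morphism of abelian building data, and it extends uniquely to local direct sums. The same holds for $2$-morphisms. The equivalence now follows from Theorem \ref{thm:build}.

The flatness criterion is Proposition \ref{prop:tame}. A coarse cover has finite stabilizers, so $\A$ has finite stalks. Conversely, if the stalks are finite, then locally the generators of $\A$ are torsion. Finitely many $L^a$ then represent all elements of all stalks, and their sum is absorbing. As $\pi_*$ preserves coherence, Theorem \ref{thm:finite} applies.
\end{proof}

\begin{rk}\label{rk:ahl}
For a stacky cover in the sense of \cite{Ahl}, every $\B(L)$ is invertible. Then $E_\lambda=L\otimes\B(L)^{-1}$, with its trivialization $\B(E_\lambda)=\oj$, depends only on the class $\lambda\in\A$ of $L$, up to unique isomorphism. The line bundles with section
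\[
f(\lambda,\lambda')=\bigl(\B(E_\lambda\otimes E_{\lambda'}),\,1\cdot1\bigr)
\]
form the $2$-cocycle of \cite[\S7]{Ahl}. The isomorphisms $E_\lambda\otimes E_{\lambda'}\cong f(\lambda,\lambda')\otimes E_{\lambda+\lambda'}$ recover $(\PP,\B)$ from $f$, and non-degeneracy becomes the condition $\A^\perp=0$ of \cite[\S8]{Ahl}. A point $\omega$ of $S_\V$ amounts to the $1$-cochain $\lambda\mapsto(\omega E_\lambda,\omega(1))$ with boundary $f$. In this way Theorems \ref{thm:moduli} and \ref{thm:abelian} specialize to Ahlqvist's root stack description and classification.
\end{rk}

For a general tame stack one might hope for a twisted form of Tonini's description of $H$-covers. If all stabilizers are isomorphic to $H$, this would present the stack as the spectrum of an algebra on a gerbe with stabilizer $H$. The following example shows that such a presentation need not exist.

\begin{ex}\label{ex:nonsplit}
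Let $k$ be algebraically closed of characteristic $p>2$, and let $S=\mathbb P^1_k$. Let $T=\Spec_S(\oj_S\oplus J)$, where $J=\oj_S(-2)$ has square zero, and let $\sigma$ be the involution acting by $-1$ on $J$. Choose a non-trivial line bundle $L$ in
\[
\ker(\Pic T\to\Pic S)=H^1(S,J)\cong k.
\]
Its transition functions $1+c_{ij}$ give an isomorphism $\sigma^*L\cong L^{-1}$. So $\sigma$ lifts, by $M\mapsto\sigma^*M^{-1}$, to the gerbe $\Y\to T$ of $p$th roots of $L$. The stack $\X=[\Y/\langle\sigma\rangle]$ is a flat tame coarse cover of $S$. Its stabilizers are all isomorphic to $H=\mu_p\rtimes\ZZ/2$, and $\X_{\mathrm{red}}=BH\times S$.

Suppose that $\X$ were affine over an algebraic gerbe $\mathscr G\to S$ with geometric stabilizers isomorphic to $H$. Then $\X_{\mathrm{red}}\to\mathscr G$ would be representable, hence an isomorphism, and we would get a retraction $\X\to BH\times S$. Since \'etale covers lift uniquely along thickenings, it would induce a retraction $\Y\to B\mu_p\times S$. This gives a line bundle $M_0$ on $\Y$ with $M_0^{\otimes p}$ trivial, which agrees on $\Y_{\mathrm{red}}$ with the tautological root $M$. Then $M\otimes M_0^{-1}$ descends to a line bundle on $T$ which is trivial on $S$ and has $p$th power $L$. This is impossible, because $p$ kills $H^1(S,J)$.
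\end{ex}

\appendix

\section{Steinberg modules}\label{sec:steinberg}

Fix a prime $p$. For a dominant weight $\lambda$ of $G$, let $\nabla(\lambda)$ be the module induced from the lower triangular Borel subgroup $B^-$, and let $\Delta(\lambda)$ be the Weyl module. We use the following facts over $\ZZ_{(p)}$ and $\mathbb F_p$ \cite[II.4.5, II.4.13, II.8.8, II.B.3--B.4]{Jan}: both modules are free of finite rank and commute with base change, higher induction of a dominant weight vanishes, and $\Ext^1_G(\Delta(\lambda),\nabla(\nu))=0$. Put
\[
\lambda_r=(p^r-1)(n-1,\dots,1,0),\qquad\St_r=\nabla(\lambda_r)\ \text{over }\ZZ_{(p)},\qquad r\geq1.
\]
Modulo $p$, both $\nabla(\lambda_r)$ and $\Delta(\lambda_r)$ are simple \cite[II.3.18--3.19]{Jan}.

The combinatorial argument in the next proof is a special case of \cite[Lemma 10.4]{Jam}.

\begin{lem}\label{lem:summand}
The module $\St_r$ is isomorphic to $\Delta(\lambda_r)$ and is a direct summand of $\VV_{(p)}^{\otimes m}$, where $m=|\lambda_r|$.
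\end{lem}

\begin{proof}
Let $l_1>l_2>\dots>l_n$ be the parts of $\lambda_r$, and index the tensor factors by the boxes $(i,j)$ with $1\leq j\leq l_i$. A \emph{column} consists of the boxes with a given value of $j$. A \emph{reversed column} consists of those with a given value of $l_i-j$. Let $u$ be the tensor product, over the columns, of the antisymmetrizations of $e_1\otimes\dots\otimes e_h$, where $h$ is the height of the column. Define a linear form $u^*$ in the same way, using the dual basis and the reversed columns.

The vector $u$ is a highest weight vector of weight $\lambda_r$, and $u^*$ is a $B^-$-equivariant map to the character $\lambda_r$. Frobenius reciprocity gives maps
\[
\Delta(\lambda_r)\to\VV_{(p)}^{\otimes m}\to\nabla(\lambda_r)
\]
whose composite is multiplication by $u^*(u)$ on the highest weight space. It suffices to show that $u^*(u)=1$. The composite is then an isomorphism modulo $p$, by simplicity, and hence an isomorphism.

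A basis tensor occurring in both $u$ and $u^*$ is a filling of the boxes in which every column and every reversed column of height $h$ contains each of $1,\dots,h$ once. We show by descending induction on $j$ that the box $(1,j)$ contains $1$. A box $(i,j)$ with $i>1$ lies in the reversed column of $(1,j+l_1-l_i)$, which contains $1$ by induction. So $(i,j)$ does not contain $1$, and therefore $(1,j)$ does. Deleting the first row and repeating the argument, we find that row $i$ is filled with $i$. This filling has coefficient $1$ in both $u$ and $u^*$.
\end{proof}

\begin{lem}[{cf.\ \cite{CPSK}}]\label{lem:vanish}
Let $M$ be a $G$-module which is finitely generated over $\ZZ_{(p)}$. Then $H^1(G,M\otimes\End(\St_r))=0$ for all sufficiently large $r$.
\end{lem}

\begin{proof}
The module $M$ has a finite filtration whose quotients are free over $\ZZ_{(p)}$ or over $\mathbb F_p$. So we may assume that $M$ is free over one of these rings, and work over that ring. By Lemma \ref{lem:summand}, the group in question is $\Ext^1_G(\Delta(\lambda_r),\nabla(\lambda_r)\otimes M)$. The tensor identity gives
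\[
\nabla(\lambda_r)\otimes M\cong\operatorname{ind}_{B^-}^G(\lambda_r\otimes M).
\]
For large $r$, the weight $\lambda_r+\nu$ is dominant for every weight $\nu$ of $M$. Since higher induction then vanishes, a $B^-$-filtration of $M$ by characters induces a filtration of $\nabla(\lambda_r)\otimes M$ with quotients $\nabla(\lambda_r+\nu)$. The functor $\Ext^1_G(\Delta(\lambda_r),-)$ vanishes on each of them.
\end{proof}

\begin{thebibliography}{CPSK}
\bibitem[Ahl]{Ahl} E.~Ahlqvist, \emph{Building data for stacky covers}, Selecta Math. (N.S.) \textbf{30} (2024); arXiv:2012.10290.
\bibitem[Alp]{Alp} J.~Alper, \emph{Good moduli spaces for Artin stacks}, Ann. Inst. Fourier \textbf{63} (2013).
\bibitem[AHR]{AHR} J.~Alper, J.~Hall and D.~Rydh, \emph{The \'etale local structure of algebraic stacks}, arXiv:1912.06162, version of 2025.
\bibitem[BV]{BV} N.~Borne and A.~Vistoli, \emph{Parabolic sheaves on logarithmic schemes}, Adv. Math. \textbf{231} (2012).
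\bibitem[CPSK]{CPSK} E.~Cline, B.~Parshall, L.~Scott and W.~van der Kallen, \emph{Rational and generic cohomology}, Invent. Math. \textbf{39} (1977).
\bibitem[Cou]{Cou} K.~Coulembier, \emph{Tannakian categories in positive characteristic}, Duke Math. J. \textbf{169} (2020).
\bibitem[CEH]{CEH} K.~Coulembier, I.~Entova-Aizenbud and T.~Heidersdorf, \emph{Monoidal abelian envelopes and a conjecture of Benson--Etingof}, Algebra Number Theory \textbf{16} (2022).
\bibitem[CEO]{CEO} K.~Coulembier, P.~Etingof and V.~Ostrik, \emph{On Frobenius exact symmetric tensor categories}, Ann. of Math. \textbf{197} (2023).
\bibitem[DP]{DP} C.~De Concini and C.~Procesi, \emph{A characteristic free approach to invariant theory}, Adv. Math. \textbf{21} (1976).
\bibitem[De1]{De1} P.~Deligne, \emph{Cat\'egories tannakiennes}, The Grothendieck Festschrift II, Birkh\"auser, 1990.
\bibitem[De2]{De2} P.~Deligne, \emph{La cat\'egorie des repr\'esentations du groupe sym\'etrique $S_t$, lorsque $t$ n'est pas un entier naturel}, Algebraic groups and homogeneous spaces, Tata Inst. Fund. Res., 2007.
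\bibitem[GS]{GS} A.~Geraschenko and M.~Satriano, \emph{A ``bottom up'' characterization of smooth Deligne--Mumford stacks}, Int. Math. Res. Not. (2017), no.~21.
\bibitem[HMT]{HMT} A.~Hochenegger, E.~Martinengo and F.~Tonini, \emph{Cox rings of algebraic stacks}, arXiv:2004.01445.
\bibitem[Jam]{Jam} G.~D.~James, \emph{The representation theory of the symmetric groups}, Lecture Notes in Math. 682, Springer, 1978.
\bibitem[Jan]{Jan} J.~C.~Jantzen, \emph{Representations of algebraic groups}, 2nd ed., Amer. Math. Soc., 2003.
\bibitem[KM]{KM} S.~Keel and S.~Mori, \emph{Quotients by groupoids}, Ann. of Math. \textbf{145} (1997).
\bibitem[Kuh]{Kuh} N.~Kuhn, \emph{Generic representations of the finite general linear groups and the Steenrod algebra I}, Amer. J. Math. \textbf{116} (1994).
\bibitem[Lur]{Lur} J.~Lurie, \emph{Tannaka duality for geometric stacks}, arXiv:math/0412266.
\bibitem[OS]{OS} P.~O'Sullivan, \emph{The structure of certain rigid tensor categories}, C. R. Math. Acad. Sci. Paris \textbf{340} (2005).
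\bibitem[Par]{Par} R.~Pardini, \emph{Abelian covers of algebraic varieties}, J. Reine Angew. Math. \textbf{417} (1991).
\bibitem[Ryd]{Ryd} D.~Rydh, \emph{Existence and properties of geometric quotients}, J. Algebraic Geom. \textbf{22} (2013).
\bibitem[Sch]{Sch} D.~Sch\"appi, \emph{Which abelian tensor categories are geometric?}, J. Reine Angew. Math. \textbf{734} (2018).
\bibitem[Ser]{Ser} J.-P.~Serre, \emph{Groupes de Grothendieck des sch\'emas en groupes r\'eductifs d\'eploy\'es}, Publ. Math. IH\'ES \textbf{34} (1968).
\bibitem[Ton]{Ton} F.~Tonini, \emph{Ramified Galois covers via monoidal functors}, Transform. Groups \textbf{22} (2017).
\end{thebibliography}

\end{document}
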